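\documentclass[12pt]{amsart}
\usepackage{amssymb, enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\title[Self-intersections of rational and lacunary curves]{Sharp bounds on the number of self-intersections of rational and lacunary trigonometric curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the largest finite number of self-intersections of the image of the unit circle under a rational function with a given pattern of poles. This contains the bound of Kalmykov and Kovalev for Laurent polynomials and shows that it holds whenever the number is finite. We also lower their bound for polynomials with missing terms, and find the exact maximum for trigonometric curves whose two coordinates have arbitrary prescribed sets of frequencies.
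\end{abstract}
\maketitle

\section{Introduction}

Let $\T$ be the unit circle and let $z^*=1/\bar z$. A \emph{self-intersection} of a rational function $f$ is an unordered pair of distinct points of $\T$ at which $f$ takes the same finite value. Kalmykov and Kovalev~\cite[Theorem 1.1]{KK} proved that a Laurent polynomial $p(z)=\sum_{k=m}^n a_kz^k$ with $a_ma_n\ne0$ and $n\ge|m|\ge1$ has at most
\[
\sigma(m,n)=(n-1)(n-m)-\gcd(m,n)+1
\]
self-intersections, provided that it is not a function of $z^j$ with $j\ge 2$, and that $|a_m|\ne|a_n|$ if $m=-n$. They also showed that $\sigma(m,n)$ is attained when $m<n$. We extend both statements to all rational functions. The answer depends on the orders of the poles and on the behavior of $f$ at their mirror images.

\begin{definition}
A \emph{type} $\tau$ is a list of $r$ pairs of integers $(m_j,n_j)$ with $-n_j\le m_j<n_j$ and $s$ positive integers $K_l$, where $r+s\ge1$. A rational function $f$ \emph{has type $\tau$} if there are distinct \emph{marked points} $\alpha_1,\alpha_1^*,\dots,\alpha_r,\alpha_r^*\in\widehat\C\setminus\T$ and $\beta_1,\dots,\beta_s\in\T$ such that
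\begin{itemize}
\item $f$ has a pole of order $n_j$ at $\alpha_j$ and a pole of order $K_l$ at $\beta_l$;
\item if $m_j<0$, then $f$ has a pole of order $-m_j$ at $\alpha_j^*$;
\item $f$ has no other poles;
\item if $m_j>0$, then $f-f(\alpha_j^*)$ vanishes at $\alpha_j^*$ to order at least $m_j$.
\end{itemize}
\end{definition}

Every nonconstant rational function has a type, since one can take $m_j=0$ when $\alpha_j^*$ is not a pole. Put $\mu_j=\max(-m_j,0)$, $K=\sum_l K_l$, and
\begin{equation}\label{eq-Sigma}
\begin{split}
\Sigma(\tau)={}&\sum_j\sigma(m_j,n_j)+2\sum_{j<j'}\bigl(n_jn_{j'}+\max(\mu_jn_{j'},\mu_{j'}n_j)\bigr)\\
&+2K\sum_j n_j+\frac{(K-1)(K-2)}2-r .
\end{split}
\end{equation}

\begin{theorem}\label{thm-main}
If a rational function $f$ of type $\tau$ has finitely many self-intersections, then it has at most $\Sigma(\tau)$ of them. It has infinitely many if and only if $f=q\circ B$, where $q$ and $B$ are rational, $B(\T)\subset\T$, and $B$ is not injective on $\T$.

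For every type $\tau$ the bound is attained by a function whose self-intersections are all transversal. The side of $\T$ on which each $\alpha_j$ lies can be prescribed.
\end{theorem}

Laurent polynomials are the case $r=1$, $s=0$, $\alpha_1=\infty$, in which $\Sigma(\tau)=\sigma(m,n)$. Earlier bounds in this case are due to Quine~\cite{Quine} for algebraic polynomials and to Kalmykov and Kovalev~\cite{PAMS}. For rational functions of degree $N$, the bound $(N-1)^2$ is given in~\cite[\S7]{KK} under a coprimality hypothesis on two auxiliary polynomials. This is the value of $\Sigma(\tau)$ when $s=0$ and all $m_j=0$.

For Laurent polynomials with missing terms, $\sigma(m,n)$ itself can be lowered. The \emph{spectrum} of $p=\sum a_kz^k$ is $\{k\ne0\colon a_k\ne0\}$. Write $\Omega_d=\{\omega\in\C\colon\omega^d=1,\ \omega\ne1\}$.

\begin{theorem}\label{thm-spectrum}
Let $A\subset\mathbb Z\setminus\{0\}$ be a finite set with $\gcd A=1$. Let $m=\min A$, $n=\max A$, $d=\gcd(m,n)$, and suppose $-n\le m<n$. For $\omega\in\Omega_d$ put
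\[
\ell(\omega)=\min\{\min(k-m,\,n-k)\colon k\in A,\ \omega^k\ne1\}.
\]
A Laurent polynomial with spectrum $A$ and finitely many self-intersections has at most
\[
\sigma(A):=(n-1)(n-m)-\sum_{\omega\in\Omega_d}\ell(\omega)
\]
of them. The bound is attained by a polynomial with spectrum $A$ if
\begin{enumerate}[(a)]
\item $m+\ell(\omega)\in A$ for all $\omega\in\Omega_d$, or
\item $n-|m|\le d$.
\end{enumerate}
For every $A$ there is a set satisfying (a) with the same $m$, $n$ and $\ell$. Thus $\sigma(A)$ is the best possible bound in terms of these data.
\end{theorem}

Since $\ell\ge1$, we have $\sigma(A)\le\sigma(m,n)$. For example, $A=\{-n,1,n\}$ gives $n^2-1$ in place of $(n-1)(2n-1)$. Some condition on $A$ is needed for equality: in Section~\ref{sec-example} we show that $\sigma(A)$ is not attained for $A=\{3,11,15\}$. No condition is needed when frequencies are prescribed for the two real coordinates of the curve.

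\begin{theorem}\label{thm-coordinates}
Let $A_1,A_2$ be nonempty finite sets of positive integers with $\gcd(A_1\cup A_2)=1$. Let $n_\nu=\max A_\nu$ and $d=\gcd(n_1,n_2)$. For $\omega\in\Omega_d$ put
$\ell(\omega)=\min\{n_\nu-k\colon \nu\in\{1,2\},\ k\in A_\nu,\ \omega^k\ne1\}$.
The largest finite number of self-intersections of a closed curve $x_1+ix_2$ with
\[
x_\nu(t)=\sum_{k\in A_\nu}c_{\nu k}\cos(kt+\varphi_{\nu k}),\qquad c_{\nu k}>0,\quad \varphi_{\nu k}\in\R,
\]
is exactly $2n_1n_2-n_1-n_2-\sum_{\omega\in\Omega_d}\ell(\omega)$.
\end{theorem}

This also gives the exact answer in the case excluded from~\cite{KK}.

\begin{corollary}\label{cor-b}
Let $n\ge2$. Among the polynomials $\sum_{k=-n}^na_kz^k$ with $|a_{-n}|=|a_n|\ne0$, the largest finite number of self-intersections is $2n^2-4n+1=\sigma(-n,n)-n$.
\end{corollary}

Our upper bounds rest on the classical genus formula and on a local estimate which is essentially due to Esterov, Statnik and Voorhaar~\cite[Theorem 1.1]{ESV}, who study singularities of complex sparse curves. Factorization through a circle-preserving function also describes the exceptional case for intersections of lemniscates~\cite{OP}, and multiply traced trigonometric curves were studied by Hong and Schicho~\cite{HS}.

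The main task is to make all the complex double points real. Perturbations of a multiply traced circle were used for this purpose in~\cite{Quine,KK}. They also appear in the local problem of real morsification of a singularity, in the work of Leviant and Shustin~\cite{LS} and Portilla Cuadrado~\cite{PC}; the latter uses several harmonics with widely separated amplitudes, as we do. We combine such curves with Chebyshev curves and join them by smoothing nodes, a classical operation which must here preserve the type. For Theorems~\ref{thm-spectrum}(b) and~\ref{thm-coordinates} we perturb nearly cuspidal trochoids and Lissajous curves. The crossing numbers of Chebyshev and Lissajous curves are classical, see~\cite{KPR}.

\section{Preliminaries}

For a rational function $f$ let $f^*(z)=\overline{f(z^*)}$, so that $f^*=\bar f$ on $\T$.

Let $u,v$ be nonconstant rational functions. A \emph{double point} of $(u,v)$ is a two-point subset of $\widehat\C$ on which both functions are constant, the value $\infty$ being allowed. Each self-intersection of $f$ is a double point of $(f,f^*)$. We call $(u,v)$ \emph{primitive} if it has finitely many double points. If $z_1,\dots,z_N$ are the roots of $u(z)=x$, where $N=\deg u$, then
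\[
\Delta(x)=\prod_{j\ne k}\bigl(v(z_j)-v(z_k)\bigr)
\]
is a rational function of $x$, and $(u,v)$ is primitive if and only if $\Delta\not\equiv0$. In particular, it suffices that $v$ take $N$ distinct finite values on one fiber of $u$.

For $a\in\widehat\C$ let $u_a=u-u(a)$, or $u_a=1/u$ if $a$ is a pole, and let $e_u(a)=\ord_a u_a$. There are exactly $e_u(a)$ holomorphic germs $\phi$ with $\phi(a)=a$ and $u\circ\phi=u$. Their multipliers at $a$ are the $e_u(a)$-th roots of unity. For a primitive pair define
\begin{align*}
\kappa(a)&=\sum_{\phi\ne\mathrm{id}}\bigl(\ord_a(v_a\circ\phi-v_a)-1\bigr)\ge0,\\
\iota(a,b)&=\min\bigl(e_u(a)e_v(b),\,e_u(b)e_v(a)\bigr)\ge1 .
\end{align*}
We need the genus formula in the following form.

\begin{lemma}\label{lem-genus}
If $(u,v)$ is primitive, then
\begin{equation}\label{eq-genus}
\frac12\sum_{a\in\widehat\C}\kappa(a)+\sum_{\{a,b\}}\iota(a,b)\le(\deg u-1)(\deg v-1),
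\end{equation}
where the second sum is over the double points.
\end{lemma}

\begin{proof}
Let $N=\deg u$ and $M=\deg v$. Post-composing $v$ with a M\"obius map changes no term of~\eqref{eq-genus}. So we may assume that the poles of $v$ are simple, are not critical for $u$, and lie in different fibers of $u$.

The order of $\Delta$ at $x_0\in\widehat\C$ is the sum of the (fractional) orders of its factors. Group the factors by the limit $(a,b)$ of $(z_j,z_k)$ as $x\to x_0$. Each pole of $v$ occurs in $2(N-1)$ factors, each of order $-1$. The factors with limit $(a,a)$ have total order $\kappa(a)+e_u(a)-1$. If $\{a,b\}$ is a double point, there are $e_u(a)e_u(b)$ factors with limit $(a,b)$, each of order at least $\min(e_v(a)/e_u(a),e_v(b)/e_u(b))$. All other factors have order $0$.

The orders of $\Delta$ add up to zero, and $\sum_a(e_u(a)-1)=2N-2$. Hence
\[
0\ge-2M(N-1)+\sum\kappa(a)+2N-2+2\sum\iota(a,b).\qedhere
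\]
\end{proof}

\begin{lemma}[{cf.~\cite[Theorem 1.1]{ESV}}]\label{lem-local}
Let $(u,v)$ be primitive, $e=e_u(a)$, $e'=e_v(a)$, and $d=\gcd(e,e')$. Suppose that in a local coordinate $\zeta$ centered at $a$, for each $\omega\in\Omega_d$, both $u_a(\omega\zeta)/u_a(\zeta)$ and $v_a(\omega\zeta)/v_a(\zeta)$ are $1+O(\zeta^{\ell(\omega)})$. Then
\[
\kappa(a)\ge(e-1)(e'-1)+\sum_{\omega\in\Omega_d}\ell(\omega).
\]
In particular, one always has $\kappa(a)\ge(e-1)(e'-1)+d-1$.
\end{lemma}

\begin{proof}
Each of the $e-1$ germs $\phi\ne\mathrm{id}$ contributes at least $e'-1$. Suppose $\phi(\zeta)=\omega\zeta(1+\eta(\zeta))$ with $\omega\in\Omega_d$ and $\eta(0)=0$. Then
\[
1+O(\zeta^{\ell(\omega)})=\frac{u_a(\zeta)}{u_a(\omega\zeta)}=\frac{u_a(\phi(\zeta))}{u_a(\omega\zeta)}=1+(e+o(1))\eta(\zeta),
\]
so $\eta=O(\zeta^{\ell(\omega)})$. Therefore $v_a(\phi(\zeta))/v_a(\zeta)=1+O(\zeta^{\ell(\omega)})$, and $\phi$ contributes at least $e'-1+\ell(\omega)$. The hypothesis always holds with $\ell\equiv1$.
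\end{proof}

\begin{lemma}\label{lem-luroth}
Every nonconstant rational function can be written as $f=q\circ B$, where $q,B$ are rational, $B(\T)\subset\T$, and $(q,q^*)$ is primitive. The number of self-intersections of $f$ is finite if and only if $B$ is injective on $\T$.
\end{lemma}

\begin{proof}
Use a M\"obius map to replace $\T$ by $\widehat\R$, so that $f^*$ is obtained by conjugating the coefficients of $f$. The functions $X=(f+f^*)/2$ and $Y=(f-f^*)/(2i)$ have real coefficients. By L\"uroth's theorem, the field $\R(X,Y)$ is generated by a single real rational function $B$. Then $f=q\circ B$ and $f^*=q^*\circ B$. The identity function is a rational expression in $q$ and $q^*$, so $(q,q^*)$ is primitive.

If $B$ is injective on the circle, distinct self-intersections of $f$ give distinct double points of $(q,q^*)$, so there are finitely many. A non-injective continuous self-map of a circle either has a local extremum or is a covering with at least two sheets. In both cases it identifies infinitely many pairs of points.
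\end{proof}

The last argument does not use primitivity, so the second assertion of Theorem~\ref{thm-main} follows.

\begin{corollary}\label{cor-laurent}
Let $p$ be a nonconstant Laurent polynomial such that $(p,p^*)$ is not primitive. Then either $p(z)=q(z^j)$ with $j\ge2$, or $p=Q\circ R$ with $Q$ a polynomial and $R$ a Laurent polynomial that is real on $\T$. In both cases $p$ has infinitely many self-intersections.
\end{corollary}

\begin{proof}
Write $p=q\circ B$ as in Lemma~\ref{lem-luroth}; here $\deg B\ge2$. The set $P$ of poles of $q$ or $q^*$ satisfies $B^{-1}(P)=\{0,\infty\}$, and $B(\infty)=B(0)^*$. If $B(0)\notin\T$, a M\"obius map preserving $\T$ makes $B(0)=0$, and then $B=cz^j$. If $B(0)\in\T$, let $R=L\circ B$ and $Q=q\circ L^{-1}$, where the M\"obius map $L$ takes $\T$ to $\widehat\R$ and $B(0)$ to $\infty$.
\end{proof}

The derivative of $Q\circ R$ vanishes where $R|_\T$ is maximal. Thus a Laurent polynomial has finitely many self-intersections if its spectrum has greatest common divisor $1$ and its derivative has no zeros on $\T$.

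\begin{lemma}\label{lem-perturb}
Let $f$ have type $\tau$. There is a family $f_c=f+c_0h_0+c_1h_1$, $c\in\C^2$, with the following properties.
\begin{enumerate}[(i)]
\item For small $c$, the function $f_c$ has type $\tau$ with the same marked points.
\item For distinct unmarked points $z,w$, the affine function $c\mapsto f_c(z)-f_c(w)$ is not constant.
\item For almost every $c$, the function $f_c$ has finitely many self-intersections.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_0=\prod_{m_j>0}L_j^{m_j}$, where $L_j$ is a M\"obius map with zero $\alpha_j^*$ and pole $\alpha_j$. Let $h_1=Lh_0$, where $L$ is a M\"obius map with pole $\alpha_1$, or $\beta_1$ if $r=0$. Property (i) holds because $m_j<n_j$. Property (ii) holds because $h_0\ne0,\infty$ at unmarked points and $h_1/h_0$ is injective.

By (ii), the map $(z,w,c)\mapsto f_c(z)-f_c(w)$ is a submersion for distinct unmarked $z,w\in\T$. By Sard's theorem, for almost every $c$ its zeros $(z,w)$ are nondegenerate. They then form a discrete semialgebraic set, which is finite.
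\end{proof}

\section{Proof of Theorem~\ref{thm-main}: upper bound}

Divide the marked points into $r+s$ \emph{blocks} $\{\alpha_j,\alpha_j^*\}$ and $\{\beta_l\}$. For a block $E$ of the first kind let $N_E=n_j+\mu_j$ and $\sigma_E=\sigma(m_j,n_j)$. For one of the second kind let $N_E=K_l$ and $\sigma_E=\binom{K_l-1}2$. For two different blocks let $\sigma_{EF}$ be
\[
2n_jn_{j'}+2\max(\mu_jn_{j'},\mu_{j'}n_j),\qquad 2n_jK_l,\qquad\text{or}\qquad K_lK_{l'},
\]
according to their kinds. A function of type $\tau$ has degree $N=\sum N_E$, and
\begin{align}
\Sigma(\tau)&=\sum_E\sigma_E+\sum_{\{E,F\}}\sigma_{EF}-(r+s-1),\label{eq-blocks}\\
(N-1)^2&=\sum_E(N_E-1)^2+\sum_{\{E,F\}}2N_EN_F-(r+s-1).\label{eq-square}
\end{align}
We will also use the identity
\begin{equation}\label{eq-identity}
(n+\mu-1)^2-(n-1)(|m|-1)-\mu^2=(n-1)(n-m),
\end{equation}
where $\mu=\max(-m,0)$.

\begin{proposition}\label{prop-upper}
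Let $f$ and $g$ have type $\tau$ with the same marked points. If $(f,g^*)$ is primitive, then at most $\Sigma(\tau)$ of its double points consist of unmarked points.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem-genus} to $(u,v)=(f,g^*)$. By~\eqref{eq-blocks} and~\eqref{eq-square}, it is enough to check two claims about the left side of~\eqref{eq-genus}. The terms involving only the block $E$ add up to at least $(N_E-1)^2-\sigma_E$. The terms joining $E$ to $F$ add up to at least $2N_EN_F-\sigma_{EF}$.

Note that $u$ and $v$ have common poles of orders $(K_l,K_l)$ at $\beta_l$. If $m_j<0$, they also have common poles of orders $(n_j,\mu_j)$ at $\alpha_j$ and $(\mu_j,n_j)$ at $\alpha_j^*$. Any two common poles form a double point.

\textbf{One block.} By Lemma~\ref{lem-local},
\[
\tfrac12\kappa(\beta_l)\ge\tfrac12K_l(K_l-1)=(K_l-1)^2-\tbinom{K_l-1}2 .
\]
Now let $E=\{\alpha,\alpha^*\}$ carry the pair $(m,n)$. If $m<0$, then Lemma~\ref{lem-local} and~\eqref{eq-identity} give
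\begin{align*}
\tfrac12\bigl(\kappa(\alpha)+\kappa(\alpha^*)\bigr)+\iota(\alpha,\alpha^*)&\ge(n-1)(\mu-1)+\gcd(m,n)-1+\mu^2\\
&=(N_E-1)^2-\sigma_E.
\end{align*}
If $m\ge0$, then at either point of $E$ the two local degrees are $n$ and some $e\ge m$. At that point $\kappa\ge(n-1)^2-\sigma(e,n)$. This suffices because $\sigma(\cdot,n)$ is nonincreasing:
\[
\sigma(k,n)-\sigma(k+1,n)=n-1-\gcd(k,n)+\gcd(k+1,n)\ge0 .
\]

\textbf{Two blocks.} Recall that $\mu_j\le n_j$. For the three kinds of pairs of blocks, the sum of $\iota(a,b)$ over common poles $a\in E$, $b\in F$ equals
\[
2\mu_j\mu_{j'}+2\min(\mu_jn_{j'},\mu_{j'}n_j),\qquad2\mu_jK_l,\qquad K_lK_{l'},
\]
respectively. These formulas also hold when $\mu_j$ or $\mu_{j'}$ is zero. In each case the value is $2N_EN_F-\sigma_{EF}$.
\end{proof}

Let $f$ have type $\tau$ and finitely many self-intersections. The pair $(f,f^*)$ need not be primitive, so one more step is required. Write $f=q\circ B$ as in Lemma~\ref{lem-luroth}. For a self-intersection $\{z_1,z_2\}$ we have $B(z_1)\ne B(z_2)$. Since $(q,q^*)$ is primitive, $(z_1,z_2)$ is an isolated zero of the holomorphic map
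\[
(z,w)\mapsto\bigl(f(z)-f(w),\,f^*(z)-f^*(w)\bigr).
\]
Such a zero has positive local degree and survives small perturbations. So for small $c$, the pair $(f,f_c^*)$ has a double point near each self-intersection of~$f$, and these double points consist of unmarked points.

Fix a fiber of $f$ consisting of $N$ distinct unmarked points. By Lemma~\ref{lem-perturb}(ii), there are arbitrarily small $c$ for which $f_c^*$ is injective on this fiber. Then $(f,f_c^*)$ is primitive, and Proposition~\ref{prop-upper} gives the bound $\Sigma(\tau)$.

\section{Proof of Theorem~\ref{thm-main}: sharpness}

A \emph{crossing} of a family of parametrized curves is an unordered pair of distinct parameter points, on one curve or on two, with the same finite image and with $\R$-independent tangent vectors. Crossings persist under perturbations that are $C^1$-small near the two parameter points.

\begin{proposition}\label{prop-sharp}
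For every type $\tau$ and every choice of sides for the $\alpha_j$, some function of type $\tau$ has at least $\Sigma(\tau)$ crossings.
\end{proposition}

This will complete the proof of Theorem~\ref{thm-main}. Indeed, by Lemma~\ref{lem-perturb} the function can be taken to have finitely many self-intersections, and by the upper bound these are exactly the $\Sigma(\tau)$ crossings. Following~\eqref{eq-blocks}, we build one curve for each block and then join the curves.

\begin{lemma}\label{lem-split}
Let $\gamma,h_1,h_2$ be smooth complex functions near $t_0\in\R$ with $\gamma'(t_0)\ne0$. Suppose that $t_0$ is a simple zero of
$W=\im\bigl(\overline{\gamma'}\,(h_1-h_2)\bigr)$.
Then for small $\epsilon>0$ the arcs $\gamma+\epsilon h_1$ and $\gamma+\epsilon h_2$ have a crossing, both parameters of which tend to $t_0$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
The function $\epsilon^{-1}\bigl[(\gamma+\epsilon h_1)(t+\epsilon y)-(\gamma+\epsilon h_2)(t)\bigr]$ extends smoothly to $\epsilon=0$, where it equals $y\gamma'(t)+h_1(t)-h_2(t)$. After multiplication by $\overline{\gamma'(t)}$, this limit has imaginary part $W(t)$, while its real part is affine in $y$ with slope $|\gamma'(t)|^2$. So it has a nondegenerate zero $(t_0,y_0)$, and the implicit function theorem applies.
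\end{proof}

\begin{corollary}\label{cor-split}
Let $\gamma$ be a Laurent polynomial in $z^d$ with at least $X$ crossings and no critical points on $\T$. Let $h$ be a Laurent polynomial such that for each $\omega\in\Omega_d$ the function
\[
W_\omega(t)=\im\Bigl(\overline{\tfrac{d}{dt}\gamma(e^{it})}\,\bigl(h(\omega e^{it})-h(e^{it})\bigr)\Bigr)
\]
has $2w(\omega)$ simple zeros in $[0,2\pi)$. Then for small $\epsilon>0$ the polynomial $\gamma+\epsilon h$ has at least $X+\sum_{\omega\in\Omega_d}w(\omega)$ crossings.
\end{corollary}

\begin{proof}
Lemma~\ref{lem-split} gives $2\sum w(\omega)$ ordered pairs of parameters. Their limits $(\omega z,z)$ are distinct, and none is a crossing of $\gamma$.
\end{proof}

We say that a finite list of coefficients is \emph{rapidly decreasing} if their moduli are $\eta,\eta^2,\eta^3,\dots$ with $\eta>0$ sufficiently small. Consider a combination of fixed smooth functions on a circle with such coefficients. If its first nonzero term has only simple zeros, then the combination has the same number of zeros, all simple.

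\begin{lemma}\label{lem-circles}
For $j=1,\dots,r$ let $n_j\ge1$, and let $S_j$ be a nonempty finite set of integers less than $n_j$ with $\gcd(S_j\cup\{n_j\})=1$. There are $h_j(z)=\sum_{k\in S_j}c_{jk}z^k$ with $c_{jk}\ne0$ such that, for all small $\epsilon>0$, the curves $p_j=z^{n_j}+\epsilon h_j$ satisfy the following.
\begin{enumerate}[(i)]
\item The curve $p_j$ has at least $\sum_{\omega\in\Omega_{n_j}}(n_j-k_j(\omega))$ crossings, where $k_j(\omega)=\min\{k\in S_j\colon\omega^k\ne1\}$.
\item For $j\ne j'$ there are at least $2n_jn_{j'}\max(\lambda_j,\lambda_{j'})$ crossings of $p_j$ with $p_{j'}$, where $\lambda_j=1-(\min S_j)/n_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
List all pairs $(j,k)$ in order of nondecreasing $k/n_j$, and let the $c_{jk}$ be rapidly decreasing in this order. For (i), apply Corollary~\ref{cor-split} with $\gamma=z^{n_j}$. Here
\[
W_\omega(t)=-n_j\re\sum_{k\in S_j}c_{jk}(\omega^k-1)e^{i(k-n_j)t},
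\]
and the first nonzero term has $2(n_j-k_j(\omega))$ zeros, all simple.

For (ii), the set $\{(z,w)\in\T^2\colon z^{n_j}=w^{n_{j'}}\}$ is a disjoint union of circles. Parametrize them by $t$, where $z^{n_j}=w^{n_{j'}}=e^{it}$; the total length of the parameter intervals is $2\pi n_jn_{j'}$. Apply Lemma~\ref{lem-split} with $\gamma(t)=e^{it}$. Now
\[
W=-\re\bigl(z^{-n_j}h_j(z)-w^{-n_{j'}}h_{j'}(w)\bigr).
\]
Its first term is a sinusoid in $t$ of frequency $\max(\lambda_j,\lambda_{j'})>0$, which gives the stated number of simple zeros.
\end{proof}

For poles on the circle it is convenient to replace $\T$ by $\widehat\R$, using a M\"obius map that takes the upper half-plane to the disk. Reflection then becomes complex conjugation. Let $T_k(\cos\theta)=\cos k\theta$. The next fact is classical.

\begin{lemma}\label{lem-chebyshev}
For $k\ge1$, the curve $(T_k(x),T_{k-1}(x))$, $x\in\R$, has at least $\binom{k-1}2$ crossings.
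\end{lemma}

\begin{proof}
For integers $a,b\ge1$ with $a+b\le k-1$, put $\theta_\pm=\pi b/(k-1)\pm\pi a/k$. Since $0<|\theta_-|<\theta_+<\pi$ and $\gcd(k,k-1)=1$, we get $\binom{k-1}2$ different pairs $\{\cos\theta_+,\cos\theta_-\}$. Both coordinates agree at the two points of a pair. The slope $(k-1)\sin((k-1)\theta)/(k\sin k\theta)$ takes finite, nonzero, opposite values at $\theta_\pm$.
\end{proof}

\begin{lemma}\label{lem-glue}
Let $\mathcal X$ be a finite set of crossings of a finite family of rational functions, each with a given type. Choose in $\mathcal X$ a crossing of two different members $f$ and $g$. Then one can replace $f,g$ by a single function, and translate the other members slightly, so that all the other crossings in $\mathcal X$ persist. The type of the new function is the concatenation of the types of $f$ and $g$, and each $\alpha_j$ stays on its side of the circle.
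\end{lemma}

\begin{proof}
By Lemma~\ref{lem-perturb} we may assume that $f$ and $g$ have finitely many self-intersections. The curves have zero area, so after a small translation of $g$ neither curve passes through the image of a self-intersection of the other. Let $c$ be the image of the chosen crossing, and translate the remaining curves off $c$. No other crossing now uses either of the two parameter points of the chosen one.

Parametrize both curves by $\widehat\R$, preserving sides, so that $f(0)=g(\infty)=c$. For small $\delta>0$ put
\[
F(x)=f(x)+g(x/\delta)-c .
\]
As $\delta\to0$, we have $F(x)-f(x)\to0$ locally uniformly on $\widehat\C\setminus\{0\}$, and $F(\delta y)-g(y)\to0$ locally uniformly on $\C$. Hence the other crossings in $\mathcal X$ persist and stay distinct. As marked points of $F$ take those of $f$ together with $\delta$ times those of $g$. Then $F$ has the required poles on the required sides.

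It remains to restore the vanishing conditions for the indices with $m_j>0$. Taking sums and products over such indices of $f$, let
\[
V_f=\Bigl\{P(x)\Big/\prod(x-\alpha_j)^{m_j}\colon \deg P<\sum m_j\Bigr\}.
\]
Let $J_f$ send a function to its Taylor coefficients of orders $0,\dots,m_j-1$ at these points $\bar\alpha_j$. By Hermite interpolation, $J_f$ is an isomorphism of $V_f$ onto $\C^{\sum m_j}$. Define $V_g$ and $J_g$ in the same way. The linear map on $V_f\oplus V_g$ given by
\[
(\varphi,\psi)\mapsto\bigl(J_f[\varphi(x)+\psi(x/\delta)],\ J_g[\varphi(\delta y)+\psi(y)]\bigr)
\]
converges as $\delta\to0$ to the invertible map $(\varphi,\psi)\mapsto(J_f\varphi,\ J_g[\varphi(0)]+J_g\psi)$. Also $J_fF\to J_ff$ and $J_g[F(\delta y)]\to J_gg$. So there are $(\varphi_\delta,\psi_\delta)\to0$ in $V_f\oplus V_g$ such that
\[
\widetilde F(x)=F(x)+\varphi_\delta(x)+\psi_\delta(x/\delta)
\]
satisfies $J_f\widetilde F=J_ff$ and $J_g[\widetilde F(\delta y)]=J_gg$. Since $m_j<n_j$, the correction does not change the orders of the poles. It tends to zero in a complex neighborhood of each $x\in\widehat\R\setminus\{0\}$, and of each $y\in\R$ in the coordinate $y=x/\delta$. Thus $\widetilde F$ has the required type and crossings.
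\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sharp}]
Apply Lemma~\ref{lem-circles} with $S_j=\{0,m_j,m_j+1\}\setminus\{n_j\}$. Then $p_j$ has type $(m_j,n_j)$ with $\alpha_j=\infty$. If $\alpha_j$ is to lie in the disk, use $p_j(1/z)$ instead. With $d_j=\gcd(m_j,n_j)$, part (i) gives
\[
(n_j-d_j)(n_j-m_j)+(d_j-1)(n_j-m_j-1)=\sigma(m_j,n_j)
\]
crossings of $p_j$. Since $\lambda_j=1+\mu_j/n_j$, part (ii) gives $\sigma_{EF}$ crossings for two blocks of the first kind.

For blocks of the second kind, choose angles $\theta_l$ distinct modulo $\pi$ and put
\[
q_l(x)=e^{i\theta_l}\bigl(2T_{K_l}(x)+i\epsilon T_{K_l-1}(x)\bigr),\qquad x\in\widehat\R .
\]
This function has a single pole, of order $K_l$, at $\infty\in\widehat\R$. By Lemma~\ref{lem-chebyshev} it has at least $\binom{K_l-1}2$ crossings for every $\epsilon>0$. The polynomial $T_{K_l}$ takes each of the values $0,\pm\frac12$ at $K_l$ real noncritical points. So for $\epsilon=0$ there are $2n_jK_l$ crossings of $q_l$ with $p_j$, and $K_lK_{l'}$ crossings of $q_l$ with $q_{l'}$. They persist for small $\epsilon>0$.

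We have obtained $r+s$ curves, any two of which cross, with at least $\sum\sigma_E+\sum\sigma_{EF}$ crossings in all. Apply Lemma~\ref{lem-glue} $r+s-1$ times and use~\eqref{eq-blocks}.
\end{proof}

This construction does not prescribe the positions of the poles. For functions holomorphic in the closed disk, a variant of Quine's example $z^n+\epsilon z$ does.

\begin{proposition}
Given points outside the closed unit disk with multiplicities adding up to $N\ge2$, there is a rational function with exactly these poles and exactly $(N-1)^2$ self-intersections.
\end{proposition}

\begin{proof}
After an automorphism of the disk, one pole is at $\infty$. Let $B$ be a Blaschke product with the given poles, and write $B(e^{it})=e^{i\theta(t)}$. Then $\theta'>1$, since $B(z)/z$ is a nonconstant Blaschke product. For $k=1,\dots,N-1$ define $t_k(t)\in(t,t+2\pi)$ by $\theta(t_k)=\theta(t)+2\pi k$. Apply Lemma~\ref{lem-split} with $\gamma=e^{i\theta}$, $h_1=e^{it_k}$ and $h_2=e^{it}$. Here
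\[
W=2\theta'\sin\frac{t_k-t}2\,\sin\Bigl(\frac{t_k+t}2-\theta\Bigr).
\]
Since $t_k'=\theta'(t)/\theta'(t_k)<\theta'(t)$, the argument of the last sine has negative derivative. It drops by $2\pi(N-1)$ over a period, so $W$ has $2(N-1)$ simple zeros. Hence $B+\epsilon z$ has at least $(N-1)^2$ crossings. Conclude by Lemma~\ref{lem-perturb} and the upper bound, with all $m_j=0$.
\end{proof}

\section{Trigonometric curves with prescribed frequencies}

Every example in this section has no critical points on $\T$ and has a spectrum with greatest common divisor $1$. By the remark after Corollary~\ref{cor-laurent}, it has finitely many self-intersections.

\begin{proof}[Proof of Theorem~\ref{thm-spectrum}]
Let $p$ have spectrum $A$ and finitely many self-intersections, and discard its constant term. By Corollary~\ref{cor-laurent}, $(p,p^*)$ is primitive. For $\omega\in\Omega_d$, all exponents of $p(\omega z)-p(z)$ lie in $[m+\ell(\omega),n-\ell(\omega)]$. So $p(\omega z)/p(z)$ is $1+O(z^{\ell(\omega)})$ at $0$ and $1+O(z^{-\ell(\omega)})$ at $\infty$, and the same holds for $p^*$. Since $\ell(\bar\omega)=\ell(\omega)$, Lemma~\ref{lem-local} gives
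\[
\kappa(0),\ \kappa(\infty)\ge(n-1)(|m|-1)+\sum\ell(\omega).
\]
If $m<0$, then $\{0,\infty\}$ is a double point with $\iota=m^2$. By Lemma~\ref{lem-genus} and~\eqref{eq-identity},
\begin{equation}\label{eq-complex}
(p,p^*)\text{ has at most }\sigma(A)\text{ double points in }\C\setminus\{0\}.
\end{equation}
This proves the upper bound.

\textbf{Case (a).} Lemma~\ref{lem-circles} with $S_1=A\setminus\{n\}$ gives, for any $A$, a polynomial with spectrum $A$ and at least
\begin{equation}\label{eq-lower}
(n-d)(n-m)+\sum_{\omega\in\Omega_d}\bigl(n-\min\{k\in A\colon\omega^k\ne1\}\bigr)
\end{equation}
crossings. The definition of $\ell$ shows that $\omega^{m+\ell(\omega)}=\omega^{\ell(\omega)}\ne1$. So under (a) the minimum in~\eqref{eq-lower} is $m+\ell(\omega)$, and~\eqref{eq-lower} equals $\sigma(A)$.

For general $A$, let $A'=\{m,n\}\cup\{m+\ell(\omega)\colon\omega\in\Omega_d\}$. Since $\omega^{m+\ell(\omega)}\ne1$, we have $0\notin A'$ and $\gcd A'=1$. Also $\ell\le(n-m)/2$. If $\omega^{\ell(\omega')}\ne1$, then the element $k\in A$ realizing $\ell(\omega')$ has $\omega^k\ne1$, whence $\ell(\omega)\le\ell(\omega')$. Therefore $A'$ has the same function $\ell$ as $A$, and it satisfies (a).

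\textbf{Case (b).} Let $\gamma=z^n+bz^m$ with $0<b<b_0:=n/|m|$. It has no critical points on $\T$. We claim that it has at least $(n-d)(n-m)$ crossings. This is trivial if $m=-n$, so suppose $|m|=jd$ and $n=(j+1)d$.

Each ordered pair of distinct points of $\T$ is uniquely of the form $(e^{i(t+\theta)},e^{i(t-\theta)})$ with $0<\theta<\pi$ and $0\le t<2\pi$. We have
\[
\gamma(e^{i(t+\theta)})-\gamma(e^{i(t-\theta)})=2ie^{imt}\sin(|m|\theta)\bigl(R(d\theta)e^{i(n-m)t}\pm b\bigr),
\]
where $\pm$ is the sign of $m$ and
\[
R(x)=\frac{\sin(j+1)x}{\sin jx},\qquad R'(x)=\frac{\sin(2j+1)x-(2j+1)\sin x}{2\sin^2jx}.
\]
On $(0,\pi)$ the function $R$ has negative derivative, $j-1$ poles, and limits $b_0$ and $-b_0$ at the left and right ends. So it takes each of the values $b$ and $-b$ exactly $j$ times there. Since $R(x+\pi)=-R(x)$, the equation $|R(d\theta)|=b$ has $2jd=2(n-d)$ simple roots in $(0,\pi)$. Each gives $n-m$ nondegenerate zeros $(t,\theta)$, which proves the claim.

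Now apply Corollary~\ref{cor-split} with $h=\sum_{k\in A\setminus\{m,n\}}c_kz^k$. A term with $\omega^k=1$ contributes nothing to $W_\omega$. For $b=b_0$ the tangent vector of $\gamma$ is $in(e^{int}\pm e^{imt})$, so a term with $\omega^k\ne1$ contributes a nonzero multiple of
\[
\cos\Bigl(\frac{n-m}2\,t+\psi\Bigr)\sin\Bigl(\frac{2k-n-m}2\,t+\arg c_k+\psi_{k,\omega}\Bigr)
\]
with fixed phases $\psi,\psi_{k,\omega}$. Choose the arguments of the $c_k$ generically. Then each of these finitely many functions has only simple zeros, and their number in $[0,2\pi)$ is
\[
n-m+|2k-n-m|=2\bigl(n-m-\min(k-m,n-k)\bigr).
\]
This remains true for some $b<b_0$, which we fix. Let the $c_k$ be rapidly decreasing in order of nondecreasing $\min(k-m,n-k)$. Then $w(\omega)=n-m-\ell(\omega)$, and $\gamma+\epsilon h$ has at least
\[
(n-d)(n-m)+\sum_{\omega\in\Omega_d}\bigl(n-m-\ell(\omega)\bigr)=\sigma(A)
\]
crossings.
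\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-coordinates}]
Regard $x_1,x_2$ as Laurent polynomials in $z=e^{it}$; as rational functions they have degrees $2n_1,2n_2$. If the curve has finitely many self-intersections, then $(x_1+ix_2,x_1-ix_2)$ is primitive by Corollary~\ref{cor-laurent}, and hence so is $(x_1,x_2)$. For the latter pair, Lemma~\ref{lem-local} gives $\kappa(0),\kappa(\infty)\ge(n_1-1)(n_2-1)+\sum\ell(\omega)$, while $\iota(0,\infty)=n_1n_2$. By Lemma~\ref{lem-genus} the number of self-intersections is at most
\[
(2n_1-1)(2n_2-1)-(n_1-1)(n_2-1)-n_1n_2-\sum\ell(\omega),
\]
which is the stated number.

For sharpness, let $\gamma=\cos n_1t+i\cos(n_2t+\psi)$, with $\psi$ chosen so that $\sin n_1t$ and $\sin(n_2t+\psi)$ have no common zero. The difference of its values at $t+\theta$ and $t-\theta$ is
\[
-2\sin n_1t\,\sin n_1\theta-2i\sin(n_2t+\psi)\sin n_2\theta .
\]
For $0<\theta<\pi$ and $0\le t<2\pi$, this has $2n_2(n_1-d)$ nondegenerate zeros with $\sin n_1\theta=\sin(n_2t+\psi)=0\ne\sin n_2\theta$. Symmetrically, it has $2n_1(n_2-d)$ more. So $\gamma$ has at least $2n_1n_2-d(n_1+n_2)$ crossings.

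Apply Corollary~\ref{cor-split} with $h=h_1+ih_2$, where
\[
h_\nu=\sum_{k\in A_\nu\setminus\{n_\nu\}}c_{\nu k}\cos(kt+\varphi_{\nu k}).
\]
A term of $h_\nu$ with $\omega^k\ne1$ contributes to $W_\omega$ a product of two sinusoids, of frequencies $k$ and $n_{3-\nu}$. For generic phases $\varphi_{\nu k}$ this product has $2(n_{3-\nu}+k)$ zeros, all simple. The other terms contribute nothing. Let the $c_{\nu k}$ be rapidly decreasing in order of nondecreasing $n_\nu-k$. Then $w(\omega)=n_1+n_2-\ell(\omega)$. Adding these $d-1$ numbers to $2n_1n_2-d(n_1+n_2)$ gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-b}]
After a rotation of the image, $a_{-n}=\overline{a_n}$. Then the real part of the curve has degree $n$ and the imaginary part has degree $n_2\le n-1$. If the number of self-intersections is finite, then $n_2\ge1$ and the frequencies have greatest common divisor $1$. Theorem~\ref{thm-coordinates} bounds the number by $(2n-1)n_2-n\le2n^2-4n+1$. Equality is attained with $A_1=\{n\}$ and $A_2=\{n-1\}$.
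\end{proof}

\section{A spectrum for which the bound is not attained}\label{sec-example}

Theorem~\ref{thm-coordinates} suggests that $\sigma(A)$ might be attained for every spectrum~$A$. This is false, because a spectrum can force double points off the circle.

\begin{proposition}
Let $A=\{3,11,15\}$, so that $\sigma(A)=160$. Every Laurent polynomial with spectrum $A$ has fewer than $160$ self-intersections.
\end{proposition}

\begin{proof}
We may take $p=z^{15}+az^{11}+bz^3$ with $ab\ne0$. The pair $(p,p^*)$ is primitive by Corollary~\ref{cor-laurent}, since a function $Q\circ R$ as in that corollary has a pole at $0$. Suppose that $p$ has $160$ self-intersections. By~\eqref{eq-complex}, every double point of $(p,p^*)$ in $\C\setminus\{0\}$ then lies in $\T$.

For $z\ne0$ and $\theta\in\C\setminus\pi\mathbb Z$, put $w=z^4$. The set $\{e^{i\theta}z,e^{-i\theta}z\}$ is a double point if and only if
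\begin{align}
w^3\sin15\theta+aw^2\sin11\theta+b\sin3\theta&=0,\label{eq-one}\\
\sin15\theta+\bar aw\sin11\theta+\bar bw^3\sin3\theta&=0.\label{eq-two}
\end{align}
So every solution with $w\ne0$ and $\theta\notin\pi\mathbb Z$ has $\theta\in\R$ and $|w|=1$.

First take $\theta=\pi/2+iy$ with $y>0$. Then $\sin k\theta=-\cosh ky$ is real for $k\in A$, so a unimodular root $w$ of~\eqref{eq-one} would also satisfy~\eqref{eq-two}. Hence there is no such root. The roots of~\eqref{eq-one} tend to $0$ as $y\to\infty$, so they lie in the unit disk for all $y>0$. Letting $y\to0$, we see that the zeros of $w^3+aw^2+b$ lie in the closed disk. Thus $|b|\le1$, and $|a|\le3/2$ by the Gauss--Lucas theorem.

Next take $\theta=\pi/3+s/15$ with $s\in\C$, $|s|\le1$. Then $\sin15\theta=-\sin s$ and $\sin3\theta=-\sin(s/5)$. Put $\lambda=\bar a/a$ and $\rho(s)=\sin(s/5)/\sin s$; the function $\rho$ is holomorphic and has no zeros for $|s|\le1$. Consider the system
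\begin{equation}\label{eq-system}
\sin s=\bar aw\sin11\theta-\bar bw^3\sin(s/5),\qquad
w=\lambda w^3+\rho(s)(\lambda b-\bar bw^4).
\end{equation}
The first equation is~\eqref{eq-two}. The second, multiplied by $a\sin15\theta$, says that $\bar a$ times the left side of~\eqref{eq-one} equals $aw$ times the left side of~\eqref{eq-two}. So~\eqref{eq-system} implies both~\eqref{eq-one} and~\eqref{eq-two}.

For $|s|\le1$ we have
\begin{gather*}
|\sin s|\ge(2-\sinh1)|s|\ge0.82|s|,\qquad|\sin(s/5)|\le|s|\sinh\tfrac15\le0.202|s|,\\
|\rho(s)|<\tfrac14,\qquad|\sin11\theta|\le\cosh1<1.55 .
\end{gather*}
On the bidisk $|s|\le1$, $|w|\le1/3$, the right sides in~\eqref{eq-system} are therefore at most
\[
\frac{1.55}2+\frac{0.202}{27}<0.82\qquad\text{and}\qquad\frac1{27}+\frac14\cdot\frac{82}{81}<\frac13
\]
in modulus. So when both right sides are multiplied by a factor in $[0,1]$, the system has no solution on the boundary of the bidisk. For the factor $0$ it has a single, nondegenerate solution. By homotopy invariance of the degree,~\eqref{eq-system} has a solution in the bidisk. This solution has $w\ne0$, because $\rho(s)\lambda b\ne0$, and $\theta\notin\pi\mathbb Z$. Since $|w|\le1/3$, we have a contradiction.
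\end{proof}

We have not determined the exact maximum for spectra that satisfy neither (a) nor (b) of Theorem~\ref{thm-spectrum}. For such spectra $n\ge3d$, so by~\eqref{eq-lower} the maximum lies between $\frac23\sigma(A)$ and $\sigma(A)$.

\end{document}
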